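\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ccal}{\mathscr{C}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\title{Lower bounds on fibered Yang-Mills functionals\\ through Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that, in a polarized family of projective manifolds, the Harder-Narasimhan slopes of the direct images of high powers of the polarization bound the fibered Yang-Mills functionals from below. We give a short proof which needs no Bergman kernel expansion, no spectral theory of Toeplitz operators and no Hermitian Yang-Mills theory. We differentiate the Gram determinant of a subsheaf and estimate the result by H\"ormander's inequality on the fibers and the submean value inequality. The argument applies to every convex function of the horizontal mean curvature and to every Gauduchon base.

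\tableofcontents

\section{Introduction}

Let $\pi : X \to B$ be a holomorphic submersion of compact connected complex manifolds, with $\dim B = m \geq 1$ and with fibers $X_b$ of dimension $n$. Let $\omega_B$ be a Gauduchon form on $B$, so that $\omega_B > 0$ and $\partial\dbar \omega_B^{m-1} = 0$. We scale it so that $\int_B \omega_B^m = 1$, see Remark \ref{rem_main}.a). Let $(L, h^L)$ be a Hermitian holomorphic line bundle on $X$ which is \emph{relatively positive}: the form $\omega := c_1(L, h^L)$ is positive on each fiber. We put
\[
d\nu := \omega^n \wedge \pi^* \omega_B^m, \qquad v := \int_X d\nu = \int_{X_b} \omega^n .
\]

A tangent vector of $X$ is \emph{vertical} if it is tangent to a fiber, and \emph{horizontal} if it is $\omega$-orthogonal to the vertical vectors. The horizontal vectors form a bundle isomorphic to $\pi^* TB$. We write $\alpha_H$ and $\alpha_V$ for the purely horizontal and purely vertical components of a form $\alpha$; in particular, $\omega = \omega_H + \omega_V$. The \emph{horizontal mean curvature} $\kappa \in \ccal^{\infty}(X)$ and the \emph{fibered Yang-Mills functionals} of \cite{Fin} are
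\[
\kappa := \frac{\omega_H \wedge \omega_B^{m-1}}{\omega_B^m},
\qquad
{\rm FYM}_{p,c}(\pi, h^L) := \int_X |\kappa - c|^p \, d\nu,
\quad p \in [1, +\infty[, \ c \in \real .
\]

These are to be compared with invariants of the direct images $E_k := R^0 \pi_* L^k$. By the theorems of Kodaira, Grauert and Riemann-Roch, for large $k$ the sheaf $E_k$ is a vector bundle with fibers $H^0(X_b, L^k)$, and its rank satisfies
\begin{equation}\label{eq_rank}
N_k = (1 + o(1)) \, v \, k^n / n! .
\end{equation}
The degree of a coherent sheaf $F$ on $B$ is $\deg F := \int_B c_1(\det F) \wedge \omega_B^{m-1}$. It can be computed with any smooth metric on $\det F$, and it is additive in exact sequences. The slope of $F$ is its degree divided by its rank. The \emph{Harder-Narasimhan filtration}
\begin{equation}\label{eq_hn}
0 = F_0 \subset F_1 \subset \cdots \subset F_l = E_k
\end{equation}
is the filtration whose successive quotients are torsion-free and semistable, with strictly decreasing slopes, see \cite{Bru}. Repeating the slope of each quotient as many times as its rank, we get numbers $\mu_1^k \geq \cdots \geq \mu_{N_k}^k$ and a probability measure on $\real$,
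\[
\eta_k^{HN} := \frac{1}{N_k} \sum_{i=1}^{N_k} \delta_{\mu_i^k / k} .
\]
As in \cite{Fin}, the symbols $\eta^{HN}$, $\eta_{\min}^{HN}$, $\eta_{\max}^{HN}$ stand for the weak limit of $\eta_k^{HN}$ and the limits of $\mu_{N_k}^k / k$ and $\mu_1^k / k$. The purpose of this article is to give a simple proof of the main theorem of \cite{Fin}.

\begin{thm}[{Finski \cite[Theorem 1.7]{Fin}}]\label{thm_fin}
We have
\begin{equation}\label{eq_fin1}
\inf_X \kappa \leq \eta_{\min}^{HN}, \qquad \sup_X \kappa \geq \eta_{\max}^{HN}.
\end{equation}
When $\omega_B$ is K\"ahler, we also have, for all $c \in \real$ and $p \in [1, +\infty[$,
\begin{equation}\label{eq_fin2}
{\rm FYM}_{p,c}(\pi, h^L) \geq v \int_{\real} |x - c|^p \, d\eta^{HN}(x).
\end{equation}
\end{thm}

We prove it in the following stronger form, in which $\omega_B$ is only Gauduchon.

\begin{thm}\label{thm_main}
There is $C > 0$ such that for all large $k$,
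\begin{equation}\label{eq_main1}
k \inf_X \kappa - C \leq \mu_{N_k}^k \leq \mu_1^k \leq k \sup_X \kappa + C .
\end{equation}
Furthermore, every convex function $\Phi : \real \to \real$ satisfies
\begin{equation}\label{eq_main2}
\limsup_{k \to \infty} \int_{\real} \Phi \, d\eta_k^{HN} \leq \frac{1}{v} \int_X \Phi(\kappa) \, d\nu .
\end{equation}
\end{thm}

Dividing (\ref{eq_main1}) by $k$ gives (\ref{eq_fin1}), and shows that the measures $\eta_k^{HN}$ are supported in a fixed compact interval. Then (\ref{eq_main2}) with $\Phi(x) = |x - c|^p$ gives (\ref{eq_fin2}).

\begin{rem}\label{rem_main}
a) If the volume of $\omega_B$ is not $1$, slopes have to be divided by $\int_B \omega_B^m$. This convention is explicit in \cite{FinWZW}. It is implicit in \cite[Theorem 1.7]{Fin}, whose two sides would otherwise scale differently. With it, replacing $\omega_B$ by $\lambda \omega_B$ divides both $\kappa$ and the slopes by $\lambda$, so our normalization costs no generality.

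b) The existence of the three limits is a separate result, see \cite{Chen} and \cite[Theorem 1.5]{Fin}. It enters the statement of Theorem \ref{thm_fin} but not our proof: Theorem \ref{thm_main} gives (\ref{eq_fin1}) and (\ref{eq_fin2}) for the limits along any subsequence.

c) If $|\kappa - c| < \epsilon$, then (\ref{eq_main1}) gives $\mu_1^k - \mu_{N_k}^k \leq 2 \epsilon k + 2C$. This recovers \cite[Theorem 1.1]{Fin}, by which approximate fibered Einstein metrics force the $E_k$ to be asymptotically semistable.
\end{rem}

The proof in \cite{Fin} passes through the eigenvalues of the mean curvature of the $L^2$-metric on $E_k$, and it rests on three bodies of work. Hermitian Yang-Mills theory \cite{AB, DW, LZZ} compares these eigenvalues with the slopes. The theorem of Ma-Zhang \cite{MZ}, which comes from Bergman kernel expansions in families, identifies the curvature to leading order with a Toeplitz operator. The theorem of Boutet de Monvel-Guillemin \cite{BG} then gives the limiting distribution of the eigenvalues. The same lower bound is used in \cite{FinWZW}, where (\ref{eq_fin2}) is shown to be sharp for $p = 1$.

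We keep Finski's idea of using the $L^2$-metric, but we never consider eigenvalues. To a subsheaf $F \subset E_k$ we attach the density $\rho_F = \sum |s_i|^2$ on $X$, where $(s_i)$ is an orthonormal basis of the fiber of $F$. A single formula for the Laplacian of a Gram determinant gives
\[
\deg F \leq \int_X (k \kappa + C) \rho_F \, d\nu,
\qquad
\deg (E_k / F) \geq \int_X (k \kappa - C)(\rho_{E_k} - \rho_F) \, d\nu .
\]
We apply this to the terms of (\ref{eq_hn}). All that we need to know about the densities is that $0 \leq \rho_F \leq \rho_{E_k} \leq (1 + o(1)) N_k / v$, and the last bound follows from the submean value inequality. Apart from the basic facts on $E_k$ and on determinants of sheaves, the only result we quote is H\"ormander's estimate on a compact K\"ahler manifold.

The individual tools are known, and our contribution is the shorter route through them. Variations of $L^2$-metrics along horizontal lifts were computed by Schumacher \cite{Sch}, To-Weng \cite{TW} and Berndtsson \cite{Bern11}. The use of H\"ormander's estimate to control a second fundamental form, as in Lemma \ref{lem_dist}, is due to Berndtsson \cite{Bern09, Bern09b}, and Wu \cite{Wu} adapted it to mean curvature. Lemmas \ref{lem_var} and \ref{lem_dist} amount to a direct proof of the $\omega_B$-trace of the leading-order estimate of \cite{MZ}. Lemma \ref{lem_dens} is the simplest case of the local Morse inequalities of Berndtsson \cite{Bern03} and Berman \cite{Berm}. Regarding a subsheaf as a section of an exterior power comes from Kobayashi's proof that Hermite-Einstein bundles are semistable \cite[\S V.8]{Kob}. Convex functions of the slopes appear in Atiyah-Bott \cite{AB}, and the reduction to the functions $(x - t)_+$ goes back to Hardy-Littlewood-P\'olya \cite{HLP}.

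Section \ref{sect_fib} contains three lemmas on holomorphic sections of $L^k$. In Section \ref{sect_gram}, we deduce the two degree estimates and Theorem \ref{thm_main}.

\section{Holomorphic sections and their horizontal derivatives}\label{sect_fib}

In this section we differentiate the $L^2$-norm of a holomorphic section, show that its horizontal derivative is almost holomorphic on the fibers, and bound its pointwise values. Throughout, $k$ is large, and constants depend only on $\pi$, $\omega_B$ and $h^L$.

Put $dd^c := \frac{\imun}{2\pi} \partial \dbar$. For a $(1,1)$-form $\alpha$ on $X$, define the traces
\[
\Lambda_H \alpha := \frac{\alpha_H \wedge \omega_B^{m-1}}{\omega_B^m},
\qquad
\Lambda_V \alpha := \frac{n \, \alpha_V \wedge \omega_V^{n-1}}{\omega_V^n},
\]
so that $\Lambda_H \omega = \kappa$ and $\Lambda_V \omega = n$. For functions $f$ on $X$ and $u$ on $B$, let
\[
\Delta_H f := \Lambda_H dd^c f, \qquad
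\Delta_V f := \Lambda_V dd^c f, \qquad
\Delta_B u := \frac{dd^c u \wedge \omega_B^{m-1}}{\omega_B^m}.
\]
The operator $\Delta_V$ is a multiple of the Laplacian of the K\"ahler manifolds $(X_b, \omega)$, so it is symmetric on each fiber. The Gauduchon condition and Stokes' formula give
\begin{equation}\label{eq_gaud}
\int_B \Delta_B u \cdot \omega_B^m = 0 \qquad \text{for } u \in \ccal^{\infty}(B).
\end{equation}
We measure the components of a $(1,0)$-form $\beta$ by $|\beta_H|^2 := \Lambda_H (\frac{\imun}{2\pi} \beta \wedge \overline{\beta})$ and $|\beta_V|^2 := \Lambda_V (\frac{\imun}{2\pi} \beta \wedge \overline{\beta})$, and $(0,1)$-forms by conjugation. Single bars denote pointwise norms, while $\scal{\cdot}{\cdot}$ and $\| \cdot \|$ denote the $L^2$-product and $L^2$-norm on $X_b$ for the volume form $\omega^n$. The latter are functions of $b$.

A holomorphic section $s$ of $E_k$ over an open set $U \subset B$ is a holomorphic section of $L^k$ over $\pi^{-1}(U)$. Its derivative for the Chern connection of $L^k$ has type $(1,0)$ and splits as $\nabla s = \nabla^H s + \nabla^V s$. In an orthonormal basis of the $(1,0)$-covectors at $b$, the restriction of $\nabla^H s$ to $X_b$ is an $m$-tuple of smooth sections of $L^k$. Scalar products with sections, and orthogonal projections, act on it componentwise.

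\begin{lem}\label{lem_var}
Local holomorphic sections $s, s'$ of $E_k$ satisfy
\begin{align}
\partial \scal{s}{s'} &= \scal{\nabla^H s}{s'}, \label{eq_first} \\
\Delta_B \|s\|^2 &= \|\nabla^H s\|^2 - \int_{X_b} (k \kappa - \Delta_V \kappa) \, |s|^2 \, \omega^n, \label{eq_second} \\
\|\nabla^V s\|^2 &= nk \, \|s\|^2 . \label{eq_vert}
\end{align}
\end{lem}

\begin{proof}
Integration along the fibers commutes with $\partial$ and $\dbar$, and $\omega$ is closed. Hence, for a smooth function $f$,
\begin{equation}\label{eq_push}
\partial \pi_*(f \omega^n) = \pi_*(\partial f \wedge \omega^n),
\qquad
dd^c \pi_*(f \omega^n) = \pi_*(dd^c f \wedge \omega^n).
\end{equation}
As $\omega = \omega_H + \omega_V$, the only term of $\partial f \wedge \omega^n$ of full vertical degree is $(\partial f)_H \wedge \omega_V^n$. Taking for $f$ the pointwise scalar product of $s$ and $s'$, we get (\ref{eq_first}).

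Expanding $(\omega_H + \omega_V)^n$ also shows that, for any $(1,1)$-form $\alpha$,
\[
\alpha \wedge \omega^n \wedge \pi^* \omega_B^{m-1} = (\Lambda_H \alpha + \kappa \, \Lambda_V \alpha) \, \omega^n \wedge \pi^* \omega_B^m .
\]
Together with (\ref{eq_push}) and the symmetry of $\Delta_V$, this gives
\begin{equation}\label{eq_lap}
\Delta_B \int_{X_b} f \omega^n
= \int_{X_b} (\Delta_H f + \kappa \, \Delta_V f) \, \omega^n
= \int_{X_b} (\Delta_H f + f \, \Delta_V \kappa) \, \omega^n .
\end{equation}
Since $s$ is holomorphic, $dd^c |s|^2 = \frac{\imun}{2\pi} \nabla s \wedge \overline{\nabla s} - k |s|^2 \omega$, where the product uses the metric of $L^k$. The two traces of this identity are
\[
\Delta_H |s|^2 = |\nabla^H s|^2 - k \kappa |s|^2,
\qquad
\Delta_V |s|^2 = |\nabla^V s|^2 - nk |s|^2 .
\]
Substituting the first into (\ref{eq_lap}) gives (\ref{eq_second}). Integrating the second over $X_b$ gives (\ref{eq_vert}).
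\end{proof}

We now recall H\"ormander's estimate \cite[Chapter VIII, \S 6]{Dem}, with forms normed as above. Let $G$ be a Hermitian holomorphic line bundle on a compact K\"ahler manifold $(Y, \omega_Y)$, and suppose that the first Chern form of $G \otimes K_Y^{-1}$ is at least $\lambda \omega_Y$, with $\lambda > 0$. Then the squared $L^2$-distance from a smooth section $u$ of $G$ to $H^0(Y, G)$ is at most $\lambda^{-1} \|\dbar u\|^2$.

By compactness of $X$, the first Chern forms of the bundles $K_{X_b}^{-1}$ are at least $-C_0 \omega$, for some $C_0$ independent of $b$. So for $k > C_0$, the orthogonal projection $P$ onto $H^0(X_b, L^k)$ satisfies
\begin{equation}\label{eq_horm}
\|(1 - P) u\|^2 \leq \frac{\|\dbar u\|^2}{k - C_0} \qquad \text{for } u \in \ccal^{\infty}(X_b, L^k).
\end{equation}

\begin{lem}\label{lem_dist}
There is $C_1 > 0$ such that, for all large $k$, every local holomorphic section $s$ of $E_k$ satisfies $\|(1 - P) \nabla^H s\|^2 \leq C_1 \|s\|^2$.
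\end{lem}

\begin{proof}
Let $\xi$ be the horizontal lift of a local $(1,0)$-vector field on $B$, and let $\zeta$ be a vertical $(0,1)$-vector field. The curvature of $L^k$ is a multiple of $\omega$, so it vanishes on the pair $(\zeta, \xi)$. Since $s$ is also annihilated by all $(0,1)$-derivatives, we obtain
\[
\nabla_{\zeta} \nabla_{\xi} s = \nabla_{[\zeta, \xi]^{1,0}} \, s .
\]
The field $[\zeta, \xi]^{1,0}$ is vertical, because $\xi$ projects to a vector field on $B$ and $\zeta$ projects to zero. It is $\ccal^{\infty}(X)$-linear in $\zeta$ and $\ccal^{\infty}(B)$-linear in $\xi$. It is therefore given by a smooth tensor on the compact manifold $X$, independent of $k$ and $s$. Consequently, $|\dbar (\nabla^H s|_{X_b})|^2 \leq A |\nabla^V s|^2$ for a constant $A$. By (\ref{eq_horm}) and (\ref{eq_vert}),
\[
\|(1 - P) \nabla^H s\|^2 \leq \frac{A \, \|\nabla^V s\|^2}{k - C_0} = \frac{A n k}{k - C_0} \|s\|^2 . \qedhere
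\]
\end{proof}

Finally, define $\rho_k$ on $X_b$ by $\rho_k := \sum_{i=1}^{N_k} |s_i|^2$, where $(s_i)$ is an orthonormal basis of $H^0(X_b, L^k)$. Equivalently, $\rho_k(x)$ is the maximum of $|s(x)|^2$ over the $s \in H^0(X_b, L^k)$ with $\|s\| = 1$.

\begin{lem}\label{lem_dens}
As $k \to \infty$, we have $\rho_k \leq (1 + o(1)) N_k / v$ uniformly on $X$.
\end{lem}

\begin{proof}
Given $x \in X_b$, choose holomorphic coordinates $w$ on $X_b$ centered at $x$, and a holomorphic frame $e$ of $L$, such that
\[
|e|^2 = \exp \big( -\pi |w|^2 + O(|w|^3) \big), \qquad \omega^n|_{X_b} = n! \, (1 + O(|w|)) \, d\lambda(w),
\]
where $d\lambda$ is the Lebesgue measure. They are obtained from finitely many charts of $X$ adapted to the submersion, by an affine change of variables and by multiplying the frame by the exponential of a quadratic polynomial. So the size of the chart and the error terms are uniform in $x$.

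On the ball $D := \{ |w| < k^{-2/5} \}$ we have $k |w|^3 \leq k^{-1/5}$. For a holomorphic section $s = f e^k$, the submean value inequality for $|f|^2$ on spheres centered at $0$ gives
\[
\|s\|^2 \geq (n! - o(1)) \int_D |f|^2 \exp(-k \pi |w|^2) \, d\lambda
\geq (n! - o(1)) \, |f(0)|^2 \int_D \exp(-k \pi |w|^2) \, d\lambda .
\]
The last integral is $(1 - o(1)) k^{-n}$, and $|f(0)| = |s(x)|$. Thus $\rho_k(x) \leq (1 + o(1)) k^n / n!$, and we conclude by (\ref{eq_rank}).
\end{proof}

\section{Gram determinants and Harder-Narasimhan slopes}\label{sect_gram}

We now estimate the degrees of subsheaves and quotients of $E_k$, and then prove Theorem \ref{thm_main}.

Let $F \subset E_k$ be a coherent subsheaf of rank $r$. It is a subbundle over the complement $U$ of a proper analytic subset of $B$, and $\det F = (\wedge^r F)^{**}$, see \cite[\S\S V.5, V.6]{Kob}. For $b \in U$, put $\rho_F := \sum_{i=1}^r |s_i|^2$ on $X_b$, where $(s_i)$ is an orthonormal basis of the fiber $F_b \subset H^0(X_b, L^k)$. This function is smooth on $\pi^{-1}(U)$, a set of full measure, and
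\begin{equation}\label{eq_rho}
0 \leq \rho_F \leq \rho_k, \qquad \int_X \rho_F \, d\nu = r, \qquad \int_X (\rho_k - \rho_F) \, d\nu = N_k - r .
\end{equation}

\begin{prop}\label{prop_deg}
Let $C := C_1 + \sup_X |\Delta_V \kappa|$. For all large $k$ and all coherent subsheaves $F \subset E_k$,
\begin{equation}\label{eq_deg}
\deg F \leq \int_X (k \kappa + C) \rho_F \, d\nu,
\qquad
\deg (E_k / F) \geq \int_X (k \kappa - C)(\rho_k - \rho_F) \, d\nu .
\end{equation}
\end{prop}

\begin{proof}
On $U$, define $\theta_F := -\Delta_B \log \det G$, where $G = (\scal{s_i}{s_j})_{i,j \leq r}$ is the Gram matrix of a local holomorphic frame of $F$; for $F = 0$, put $\theta_F := 0$. This does not depend on the frame. The function $\theta_{E_k}$ is smooth on $B$, and $\int_B \theta_{E_k} \omega_B^m = \deg E_k$ by the definition of the degree.

Fix $b \in U$. Take a local holomorphic frame $s_1, \ldots, s_{N_k}$ of $E_k$, orthonormal at $b$, whose first $r$ elements form a frame of $F$. Let $P_F$ be the orthogonal projection onto $F_b$. As $G(b)$ is the identity matrix, at $b$ we have
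\[
\partial \dbar \log \det G = \sum_{i \leq r} \partial \dbar G_{ii} - \sum_{i, j \leq r} \partial G_{ij} \wedge \overline{\partial G_{ij}} .
\]
By (\ref{eq_first}), $\sum_{j \leq r} |\partial G_{ij}|^2 = \|P_F \nabla^H s_i\|^2$. Hence (\ref{eq_second}) and the Pythagorean theorem give
\begin{equation}\label{eq_gram}
\theta_F(b) = \int_{X_b} (k \kappa - \Delta_V \kappa) \rho_F \, \omega^n - \sum_{i \leq r} \|(1 - P_F) \nabla^H s_i\|^2 .
\end{equation}
Discarding the sum, we get
\begin{equation}\label{eq_pt1}
\theta_F(b) \leq \int_{X_b} (k \kappa + C) \rho_F \, \omega^n .
\end{equation}
Next, compare (\ref{eq_gram}) with the same formula for $E_k$. The term $\|(1 - P) \nabla^H s_i\|^2$ in the latter is at most $\|(1 - P_F) \nabla^H s_i\|^2$ for $i \leq r$, since $F_b \subset H^0(X_b, L^k)$. It is at most $C_1$ for $i > r$, by Lemma \ref{lem_dist}. As $\int_{X_b} (\rho_k - \rho_F) \omega^n = N_k - r$, it follows that
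\begin{equation}\label{eq_pt2}
\theta_F(b) \leq \theta_{E_k}(b) - \int_{X_b} (k \kappa - C)(\rho_k - \rho_F) \, \omega^n .
\end{equation}

For fixed $k$, the right-hand sides of (\ref{eq_pt1}) and (\ref{eq_pt2}) are bounded continuous functions on $U$, by (\ref{eq_rho}). Since $\deg (E_k / F) = \deg E_k - \deg F$, both inequalities in (\ref{eq_deg}) follow once we show that, for every bounded continuous function $g$ on $U$,
\begin{equation}\label{eq_claim}
\theta_F \leq g \ \text{ on } U \qquad \Longrightarrow \qquad \deg F \leq \int_U g \, \omega_B^m .
\end{equation}

We may assume $r > 0$. Fix a smooth metric $h$ on the line bundle $\det F$, and define $\gamma \in \ccal^{\infty}(B)$ by $\gamma \, \omega_B^m = c_1(\det F, h) \wedge \omega_B^{m-1}$. The inclusion $F \subset E_k$ induces a holomorphic map $\det F \to \wedge^r E_k$. Its squared norm $\psi$ is smooth on $B$ and positive on $U$, where $\Delta_B \log \psi = \gamma - \theta_F$. For $\epsilon > 0$, the function $t \mapsto \log(e^t + \epsilon)$ is convex, so on $U$,
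\[
\Delta_B \log(\psi + \epsilon) \geq \frac{\psi}{\psi + \epsilon} \, \Delta_B \log \psi \geq \frac{\psi}{\psi + \epsilon} \, (\gamma - g).
\]
The left-hand side has integral zero against $\omega_B^m$, by (\ref{eq_gaud}). Letting $\epsilon \to 0$, we obtain $\int_U (\gamma - g) \, \omega_B^m \leq 0$ by dominated convergence. This is (\ref{eq_claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In the filtration (\ref{eq_hn}), the slope of $F_1$ is $\mu_1^k$, and that of $E_k / F_{l-1}$ is $\mu_{N_k}^k$. In view of (\ref{eq_rho}), the first inequality of (\ref{eq_deg}) for $F_1$ and the second one for $F_{l-1}$ give (\ref{eq_main1}).

Now fix $t \in \real$ and write $x_+ := \max(x, 0)$. Let $F$ be the term of (\ref{eq_hn}) whose rank $r$ is the number of indices $i$ with $\mu_i^k > kt$. By (\ref{eq_deg}) and (\ref{eq_rho}),
\begin{align*}
\sum_{i=1}^{N_k} (\mu_i^k - kt)_+ &= \deg F - ktr \\
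&\leq k \int_X (\kappa - t) \rho_F \, d\nu + C N_k
\leq k \int_X (\kappa - t)_+ \, \rho_k \, d\nu + C N_k, \\
\sum_{i=1}^{N_k} (kt - \mu_i^k)_+ &= kt (N_k - r) - \deg (E_k / F) \\
&\leq k \int_X (t - \kappa)(\rho_k - \rho_F) \, d\nu + C N_k
\leq k \int_X (t - \kappa)_+ \, \rho_k \, d\nu + C N_k .
\end{align*}
Dividing by $k N_k$ and applying Lemma \ref{lem_dens}, we obtain (\ref{eq_main2}) for $\Phi(x) = (x - t)_+$ and for $\Phi(x) = (t - x)_+$.

By (\ref{eq_main1}), some compact interval $J$ contains $\kappa(X)$ and the supports of $\eta_k^{HN}$ for all large $k$. The inequality (\ref{eq_main2}) holds for constants, and it is preserved by nonnegative linear combinations and by uniform limits on $J$. A piecewise affine convex function on $J$ is a constant plus a nonnegative combination of the functions just treated: use $(x - t)_+$ to the right of a minimum point and $(t - x)_+$ to the left of it. Any convex $\Phi$ is the uniform limit on $J$ of its piecewise affine interpolants, so (\ref{eq_main2}) holds for $\Phi$.
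\end{proof}

\end{document}
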